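# The Deterministic Sparse Walsh–Hadamard Transform Without Expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheraghchi and Indyk proved that a $k$-sparse $\ell_1/\ell_1$ approximation of the Walsh–Hadamard transform of a vector of length $N$ can be computed deterministically, with non-adaptive queries, in time $k^{1+\alpha}(\log N)^{O(1)}$ for every fixed $\alpha>0$. Their proof rests on explicit lossless expanders and the restricted isometry property. We give a short, self-contained proof that uses neither. It needs only a family of linear hash functions in which any $2k$ strings can be matched to distinct buckets, and such a family follows from the pigeonhole principle.

## 1. Introduction

Let $N=2^n$, and index vectors in $\mathbb R^N$ by strings in $\mathbb F_2^n$. The Walsh–Hadamard transform of $x$ is
$$\hat x_\xi=N^{-1/2}\sum_j(-1)^{\langle \xi,j\rangle}x_j .$$
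The transform is its own inverse, so, as in [CI], we query $\hat x$ and approximate $x$.

Throughout, $\|\cdot\|$ is the $\ell_1$ norm. The vector $x_S$ agrees with $x$ on $S$ and is zero elsewhere. The vector $H_k(x)$ keeps the $k$ entries of $x$ of largest magnitude, and $\sigma=\|x-H_k(x)\|$. We prove the main theorem of [CI], with their unspecified approximation constant equal to 2.

**Theorem.** *For every fixed $\alpha>0$ there is a deterministic algorithm as follows. It is given $1\le k\le N$ and query access to $\hat x$, whose entries are $n^{O(1)}$ bits long. It makes only non-adaptive queries, runs in time $k^{1+\alpha}n^{O(1)}$, and outputs a $k$-sparse vector $z$ with $\|x-z\|\le 2\sigma$.*

### Previous work

The proof in [CI] is the only one I know, and the recent comparison of sparse Fourier algorithms by Cheraghchi and Lyu [CL] still lists it for this setting. Other deterministic sublinear-time sparse Fourier algorithms, such as [Iwe, LN], have different guarantees and take time at least quadratic in $k$.

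The proof in [CI] has three main parts.

1. It uses the lossless expanders of Guruswami, Umans and Vadhan [GUV], built from Parvaresh–Vardy codes and made linear by Cheraghchi [Che].
2. It uses two results of Berinde et al. [BGIKS]: a bound on the weight of collisions in a lossless expander, and the $\ell_1$ restricted isometry property.
3. It analyses a decoder by showing that, under some hash function, most of the residual mass lies on coordinates that dominate one of the $2k$ largest buckets. The decoder selects a hash function, and finally an iterate, using the restricted isometry property.

There are simpler expander decoders, such as [BIR], but they still need lossless expansion and take time at least $N$.

### What is new

We replace lossless expansion by a much weaker property. With $D$ hash functions, lossless expansion asks that every small set $S$ meet nearly $D|S|$ buckets. We ask only that the members of $S$ can be assigned $|S|$ distinct buckets. The proof rests on two observations.

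* A linear family with this property has an elementary construction (Lemma 1).
* The property suffices for sparse recovery (Lemma 3). We run a slow heavy-hitters routine (Lemma 2) in every bucket with accuracy about $1/D$. Its cost, polynomial in $D$, is affordable because $D$ grows only as a small power of $k$.

The algorithm never computes the assignment and never selects a hash function or an iterate. The proof quotes nothing beyond basic facts about finite fields and the ordinary fast Walsh–Hadamard transform.

The price is a larger exponent of $n$. We get $56/\alpha+O(1)$, whereas a remark in [CI] states $2/\alpha+O(1)$. The theorem does not specify this exponent. Section 6 shows that, if one is willing to quote [GUV], our decoder makes it independent of $\alpha$.

Several ingredients are borrowed. Trying many ways to cut a string comes from disperser constructions [SSZ], and reusing one seed on all the pieces appears in [RR]. Placing a small sketch in every bucket is in the spirit of Tanner codes and [GLR]. Bit tests and medians are standard [GL, CM], as is iterating with truncation [BIR]. The computation of bucket sums from Hadamard queries is as in [CI].

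### Conventions

As in [CI], the input entries are fixed-point numbers. After scaling, they are integers of magnitude below $2^b$, where $b=n^{O(1)}$. Then $\sqrt N x$ is an integer vector. The guarantee is invariant under scaling, so we rename this vector $x$. Thus
$$x\in\mathbb Z^N,\qquad \|x\|<2^{2n+b},$$
and a query at $\xi$, multiplied by $N$, gives
$$f(\xi)=\sum_j(-1)^{\langle \xi,j\rangle}x_j .$$
The output is a list of positions and values, together with the common scale factor.

For a linear map $g:\mathbb F_2^n\to\mathbb F_2^r$, the **$g$-table** of a vector $u$ is the list of the $2^r$ sums $\sum_{j:\,g(j)=e}u_j$, for $e\in\mathbb F_2^r$.

For $t$ in a finite field of characteristic two, the **fingerprint** of a binary string $j=j_1\cdots j_\ell$ is
$$\phi_t(j)=\sum_{a=1}^{\ell} j_a t^{a-1}.$$
It is $\mathbb F_2$-linear in $j$. A nonzero polynomial of degree less than $n$ has fewer than $n$ roots, which gives the following fact.

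> **(F)** Two distinct strings of the same length $\ell\le n$ have equal fingerprints for fewer than $n$ values of $t$.

## 2. A bucket for every string

Let $m=\lceil 7/\alpha\rceil$ and $K=(2k)^{1/m}$, and let $q$ be the least power of two with $q\ge 2Kmn$. Write $j[\ell]$ for the prefix of $j$ of length $\ell$. For $c\in\{1,\dots,n\}^m$ and $t\in\mathbb F_q$, define the linear hash function
$$h_{c,t}(j)=\big(\phi_t(j[c_1]),\dots,\phi_t(j[c_m])\big)\in\mathbb F_q^m .$$
This is a family of $D=n^mq$ functions, each mapping into a set of size $M=q^m$.

A **bucket** is a set $h_{c,t}^{-1}(e)$, labelled by $(c,t,e)$. Buckets with different labels count as distinct. Every string lies in exactly $D$ buckets, so for every vector $y$,
$$\sum_B\|y_B\|=D\|y\|. \tag{1}$$

**Lemma 1.** *For every $S\subseteq\mathbb F_2^n$ with $|S|\le 2k$, there are distinct buckets $B(i)$, for $i\in S$, with $i\in B(i)$.*

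*Proof.* It suffices to find, for nonempty $S$, a bucket containing exactly one member $i$ of $S$. We can then assign it to $i$ and apply induction to $S\setminus\{i\}$, whose members do not lie in that bucket.

Put $S_0=S$. For $s=1,\dots,m$, let $c_s\le n$ be the largest length at which the strings of $S_{s-1}$ have at most $2K$ distinct prefixes. Such a length exists, since length 1 qualifies. Group the strings of $S_{s-1}$ by their prefix of length $c_s$, and let $S_s$ be a smallest group.

If $c_s=n$, then $|S_s|=1$. Otherwise there are more than $2K$ prefixes of length $c_s+1$, hence more than $K$ of length $c_s$, and so $|S_s|\le |S_{s-1}|/K$. By induction $1\le|S_s|\le K^{m-s}$, so $S_m$ consists of a single string $i$.

At each step $s$ there are at most $2K$ prefixes other than $i[c_s]$. By (F), each has the same fingerprint as $i[c_s]$ for fewer than $n$ values of $t$. Since $q\ge 2Kmn$, some $t\in\mathbb F_q$ avoids all these coincidences at all $m$ steps.

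Every $j\in S\setminus\{i\}$ lies in $S_{s-1}\setminus S_s$ for some $s$, and then $\phi_t(j[c_s])\ne\phi_t(i[c_s])$. So $i$ is the only member of $S$ in its bucket under $h_{c,t}$. ∎

## 3. A slow heavy-hitters routine

A *step* means an operation on strings, field elements or integers that takes time polynomial in their length.

**Lemma 2.** *For $0<\varepsilon<1$ there is an explicit list $\mathcal G$ of linear maps, depending only on $n$ and $\varepsilon$, with the following property. From the $g$-tables, $g\in\mathcal G$, of any $u\in\mathbb Z^N$, one can compute a set $L$ and integers $d_i$, $i\in L$, such that*

* *(a) $|u_i|\le\varepsilon\|u\|$ for every $i\notin L$;*
* *(b) $\sum_{i\in L}|u_i-d_i|\le\varepsilon\|u\|$.*

*The total size of the tables and the number of steps are $O((n/\varepsilon)^6)$.*

*Proof.* For $t$ in a finite field $F$ of characteristic two, put
$$C_t(i)=\{j:\phi_t(j)=\phi_t(i)\},\qquad \nu_t(i)=\sum_{j\in C_t(i)\setminus\{i\}}|u_j| .$$
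By (F),
$$\frac1{|F|}\sum_{t\in F}\nu_t(i)\le\frac{n}{|F|}\,\|u\|. \tag{2}$$
Let $p$ be the least power of two with $p\ge n/\varepsilon$.

*Finding $L$.* Put in $\mathcal G$ the maps $j\mapsto(\phi_t(j),j_a)$, for $t\in\mathbb F_p$ and $1\le a\le n$. Each pair $(t,e)\in\mathbb F_p^2$ contributes one string to $L$, so $|L|\le p^2$. To get the $a$th bit of this string, split $\{j:\phi_t(j)=e\}$ into two parts according to $j_a$. Take the bit of the part on which the sum of $u$ has larger magnitude, breaking ties arbitrarily.

Suppose $|u_i|>\varepsilon\|u\|$. By (2), some $t\in\mathbb F_p$ has $\nu_t(i)<|u_i|$. Splitting $C_t(i)$ by any bit divides $\nu_t(i)$ into an amount $\nu'$ in the part containing $i$ and an amount $\nu''$ in the other part. The sum over the first part has magnitude at least $|u_i|-\nu'>\nu''$. The sum over the second has magnitude at most $\nu''$. So the pair $(t,\phi_t(i))$ contributes $i$, which proves (a).

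*Estimating.* Let $F$ be the field with $2p^3$ elements, and put in $\mathcal G$ the maps $\phi_t$, for $t\in F$. For $i\in L$, let $d_i$ be the lower median of the integers $\sum_{j\in C_t(i)}u_j$, over $t\in F$.

The integer indexed by $t$ is within $\nu_t(i)$ of $u_i$. At least half of these integers are at least as far from $u_i$ as their median is. Hence $|u_i-d_i|$ is at most twice the average of $\nu_t(i)$, and (2) gives $|u_i-d_i|\le n\|u\|/p^3$. The sum over $L$ is at most $n\|u\|/p\le\varepsilon\|u\|$, which proves (b).

The tables have $2p^2n+4p^6$ entries in total. We make $p^2n$ comparisons and take at most $p^2$ medians of $2p^3$ numbers each. All of this is $O(p^6)$. ∎

## 4. The algorithm

Set $\varepsilon=1/(12D)$ and $z=0$. Repeat the following round $2n+b$ times, and then output $z$.

1. Let $y=x-z$. For every bucket $B$, apply Lemma 2 to $y_B$, and discard any reported string that is not in $B$.
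2. Let $L$ be the set of all strings that remain. For $i\in L$, let $d_i$ be any one of its remaining estimates. For $i\notin L$, put $d_i=0$.
3. Replace $z$ by $H_k(z+d)$.

The vector $y$ is accessed only through its tables, which Section 5 shows how to compute.

**Lemma 3.** *In every round, $\|x-H_k(z+d)\|\le\sigma+\frac12\|x-z\|$.*

*Proof.* Let $A$ be the support of $H_k(x)$ and let $S=A\cup\operatorname{supp}(z)$, so that $|S|\le 2k$. Take the buckets $B(i)$, $i\in S$, given by Lemma 1.

Each estimate $d_i$ with $i\in L$ comes from a bucket $B$ containing $i$, for which $(y_B)_i=y_i$. By Lemma 2(b) and (1),
$$\|(y-d)_L\|\le\sum_B\varepsilon\|y_B\|=\tfrac1{12}\|y\|.$$
A string $i\in S\setminus L$ was not reported by its own bucket $B(i)$. These buckets are distinct, so by Lemma 2(a) and (1),
$$\|y_{S\setminus L}\|\le\sum_{i\in S}\varepsilon\|y_{B(i)}\|\le\tfrac1{12}\|y\|.$$
Put $v=z+d$ and $\eta=\|y\|/6$. Since $x-v=y-d$, the two bounds together give
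$$\|(x-v)_{S\cup L}\|\le\eta .$$

Let $T$ be the support of $H_k(v)$. Both $T$ and $A$ lie in $S\cup L$, and $|A|\le k$. Therefore
$$\|x_T\|\ge\|v_T\|-\eta\ge\|v_A\|-\eta\ge\|x_A\|-2\eta .$$
It follows that
$$\|x-v_T\|=\|x\|-\|x_T\|+\|(x-v)_T\|\le\|x\|-\|x_A\|+3\eta=\sigma+\tfrac12\|y\|.\qquad∎$$

By Lemma 3, after $R$ rounds we have
$$\|x-z\|\le 2\sigma+2^{-R}\|x\|. \tag{3}$$
For $R=2n+b$ the last term is less than 1. Both $\|x-z\|$ and $2\sigma$ are integers, so the output satisfies $\|x-z\|\le2\sigma$.

## 5. Queries and running time

For any $r\times n$ matrix $G$ over $\mathbb F_2$ and any $e\in\mathbb F_2^r$,
$$\sum_{j:\,Gj=e}x_j=2^{-r}\sum_{w\in\mathbb F_2^r}(-1)^{\langle w,e\rangle}f(G^{\mathsf T}w).$$
Indeed, the coefficient of $x_j$ on the right is $2^{-r}\sum_w(-1)^{\langle w,\,e+Gj\rangle}$, which is 1 if $Gj=e$ and 0 otherwise. So a table of $x$ with $2^r$ entries costs $2^r$ queries and one fast Walsh–Hadamard transform, which takes $O(r2^r)$ steps.

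Before the first round, compute the table of $x$ for the map $j\mapsto(h(j),g(j))$, for every hash function $h$ of Section 2 and every $g\in\mathcal G$. These are the only queries. Their positions depend only on $n$, $k$ and $\alpha$, so they are non-adaptive. Each of these maps has $r=O(n)$ output bits, since $m$ is fixed and $k\le 2^n$. The total size of the tables is
$$O\big(DM(n/\varepsilon)^6\big)=O(W),\qquad\text{where } W=MD^7n^6 .$$
A field $F$ can be constructed in $O(|F|^2)$ steps by exhaustive search for an irreducible polynomial. For our three fields this takes $O(W)$ steps.

In each round, obtain the tables of $y=x-z$ by subtracting the contributions of the at most $k\le M$ nonzero entries of $z$. For a bucket $B=h^{-1}(e)$, the $g$-table of $y_B$ is the part of the $(h,g)$-table of $y$ whose first coordinate is $e$. So all the calls to Lemma 2 take $O(W)$ steps together, and they report $O(W)$ strings. Merging the lists and applying $H_k$ require only sorting.

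By (3), $\|y\|\le3\|x\|$ in every round, so all numbers have $O(n+b)$ bits. The total time is therefore $W\cdot(n+b)^{O(1)}$. Since $q<4Kmn$,
$$W=q^{m+7}n^{7m+6}=O\big(k^{1+7/m}\,n^{8m+13}\big).$$
As $m=\lceil7/\alpha\rceil$ and $b=n^{O(1)}$, the running time is at most $k^{1+\alpha}n^{56/\alpha+O(1)}$. This proves the theorem. ∎

## 6. Two extensions

Neither of these is needed for the theorem.

**Approximation factor close to 1.** Fix $0<\gamma\le\frac12$ and take $\varepsilon=\gamma/(6D)$. The proof of Lemma 3 then gives the bound $\sigma+\gamma\|x-z\|$. After $2n+b+1$ rounds,
$$\|x-z\|<\frac{\sigma}{1-\gamma}+\gamma .$$
If $\sigma=0$, integrality gives $z=x$. Otherwise $\sigma\ge1$, and so $\|x-z\|\le(1+3\gamma)\sigma$. The output is still $k$-sparse, and the running time grows by a factor polynomial in $1/\gamma$.

**An exponent of $n$ independent of $\alpha$.** Call a family of linear maps *matching* if it satisfies the conclusion of Lemma 1. Sections 3–5 apply to any explicit matching family of $D$ maps into a space of size $M$, and give running time $(M+k)D^7n^{O(1)}$.

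Matching families compose. Given $S$, assign its members distinct buckets $(h,e)$ of the first family. For each $h$, at most $2k$ values $e$ are used, and we assign them distinct buckets $(h',e')$ of the second family. The resulting labels $(h,h',e')$ are distinct, so the maps $h'\circ h$ form a matching family.

Now we quote the linear form of the GUV construction ([GUV]; [Che, Corollary 2.23]). For fixed $\beta>0$, it gives an explicit family of $D=O((n\log 2k)^{1+1/\beta})$ linear maps from $\mathbb F_2^n$ into a space of size at most $D(2k)^{1+\beta}$. Every set $S$ of at most $2k$ strings meets at least $D|S|/2$ of its buckets. We may assume $D\ge2$, so the family is matching by Hall's theorem.

Apply this first with $\beta=1$, which uses $O(n^4)$ maps and shortens the strings to $O(\log(2kn))$ bits. Then apply it to the shortened strings with $\beta=\alpha/2$, where we may assume $\alpha\le1$. The composed family has
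$$D=n^4(\log 2kn)^{O(1/\alpha)},\qquad M\le k^{1+\alpha/2}(\log 2kn)^{O(1/\alpha)} .$$
Any fixed power of $\log(2kn)$ is $O((kn)^{\alpha/2})$. The running time is therefore $O_\alpha\big(k^{1+\alpha}(n+b)^C\big)$ for an absolute constant $C$.

## References

[BGIKS] R. Berinde, A. Gilbert, P. Indyk, H. Karloff and M. Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. Allerton 2008. arXiv:0804.4666.

[BIR] R. Berinde, P. Indyk and M. Ružić. Practical near-optimal sparse recovery in the $\ell_1$ norm. Allerton 2008.

[Che] M. Cheraghchi. *Applications of Derandomization Theory in Coding.* PhD thesis, EPFL, 2010. arXiv:1107.4709.

[CI] M. Cheraghchi and P. Indyk. Nearly optimal deterministic algorithm for sparse Walsh–Hadamard transform. SODA 2016; *ACM Transactions on Algorithms*, 2017. arXiv:1504.07648.

[CL] M. Cheraghchi and J. Lyu. A nonadaptive sparse Fourier transform in every dimension. arXiv:2611.25334, 2026.

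[CM] G. Cormode and S. Muthukrishnan. Combinatorial algorithms for compressed sensing. SIROCCO 2006.

[GL] O. Goldreich and L. Levin. A hard-core predicate for all one-way functions. STOC 1989.

[GLR] V. Guruswami, J. Lee and A. Razborov. Almost Euclidean subspaces of $\ell_1^N$ via expander codes. SODA 2008.

[GUV] V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *Journal of the ACM*, 2009.

[Iwe] M. Iwen. Improved approximation guarantees for sublinear-time Fourier algorithms. *Applied and Computational Harmonic Analysis*, 2013.

[LN] Y. Li and V. Nakos. Deterministic sparse Fourier transform with an $\ell_\infty$ guarantee. ICALP 2020. arXiv:1903.00995.

[RR] R. Raz and O. Reingold. On recycling the randomness of states in space bounded computation. STOC 1999.

[SSZ] M. Saks, A. Srinivasan and S. Zhou. Explicit OR-dispersers with polylogarithmic degree. *Journal of the ACM*, 1998.
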